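\documentclass[12pt,journal,final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\defeq}{\triangleq}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Cs}{C_{\mathrm{sync}}}
\newcommand{\Cu}{C_{\mathrm{unsync}}}

\begin{document}

\title{The Square-Root Law for Covert Communication\\ over Unsynchronized Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square-root law states that on the order of $\sqrt n$ bits can be sent over $n$ uses of a noisy channel without alerting a warden. Its known proofs assume that the receiver shares the clock of the transmitter. This assumption is hard to remove, because synchronization signals must be hidden as well. We ask whether the law survives when the receiver suffers insertions and deletions while the warden stays perfectly synchronized. The usual i.i.d.\ codebooks then carry only $O(\log n)$ bits at any fixed positive deletion probability. We prove that the square-root law nevertheless holds, on Gaussian and on binary-input channels, for every i.i.d.\ insertion/deletion process with positive mean and finite variance. The scheme places short blocks, each protected by an attenuated repetition code, on a random Cantor set. We also show that a small deletion probability $d$ reduces the covert capacity by a fraction $d^{1/3+o(1)}$.
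\end{abstract}

\section{Introduction}

\subsection{Motivation}

In covert communication, a transmitter must deliver a message while keeping a warden unsure whether anything was sent at all. Over $n$ uses of a Gaussian or a typical discrete memoryless channel, the largest such message has on the order of $\sqrt n$ bits \cite{bash13,che13,bloch16,wang16}. The codes achieving this square-root law are either very weak or very sparse. The receiver can pick them out of the noise because it knows exactly which sample corresponds to which code symbol.

In ordinary communication, this knowledge is maintained by pilots and tracking loops. A covert transmitter cannot afford them. Timing errors occur at a constant rate, whereas the total energy it may radiate is only of order $\sqrt n$. The difficulty has been observed in hardware. Bali \emph{et al.} \cite{bali25} report that the oscillators of their radios are not stable enough to decode a sparse covert signal, that conventional loops do not converge reliably on it, and that one dropped packet of samples ruins a transmission. They connect the radios to a common clock and suggest GPS or atomic clocks for deployment. This raises the question of whether the square-root law requires a common clock.

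For energy-efficient communication, the corresponding question was answered by Kolte, Niesen, and Gupta \cite{kolte14}, following \cite{huang15}. They spread every symbol of an outer random code over a long, low pulse. Timing errors become negligible compared with the pulse length, and no energy is lost. Applied to a whole covert codeword, however, this idea is too expensive. The clocks drift apart by about $\sqrt n$ samples, so at most about $\sqrt n$ pulses fit. The square-root law for the outer code then leaves only $O(n^{1/4})$ bits.

\subsection{Summary of Results}

Our main result is that no common clock is needed. We model timing errors by an insertion/deletion channel in front of the receiver, and we give the warden perfect timing. For every such channel with positive mean and finite variance, on the order of $\sqrt n$ bits can be sent covertly with a key of $O(\sqrt n)$ bits. On the Gaussian channel, no key is needed if the receiver collects more signal energy than the warden.

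We use the concatenated code of \cite{kolte14} only inside blocks of \emph{fixed} length $T$. This yields a block that is barely visible to the warden and yet carries far more than $\log T$ bits. We then place order $\sqrt n$ such blocks on a random Cantor set. This set is random enough to hide the blocks. It is also clustered enough that the position of a block, given that of the previous one, takes only $O(\log T)$ bits on average to describe. The receiver can therefore afford to try all positions, and it never tracks the clock.

We also determine the exponent of the loss caused by rare timing errors. With deletion probability $d$, the fraction of covert capacity lost lies between order $d^{1/3}$ and order $d^{1/3}\log^{2/3}(1/d)$.

\subsection{Related Work}

The square-root law was proved for Gaussian channels in \cite{bash13} and for binary symmetric channels in \cite{che13}. The optimal constant, called the covert capacity, was found in \cite{bloch16,wang16}, and the optimal key length in \cite{bloch16}. Second-order terms are derived in \cite{tahmasbi19,zhang26}. In all these works the symbol timing is known to the receiver.

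A different kind of asynchronism is studied in \cite{bash16,wang24}. There the transmitter uses one of many slots, and the uncertainty about the slot hampers the warden, while the timing within the slot is exact. We are not aware of an earlier characterization of covert throughput under insertions or deletions. We borrow from those works, and from the covert pulse-position modulation of \cite{blochguha17}, the fact that a random choice of slot dilutes the warden's likelihood ratio. Our bound on the key length follows the resolvability method of \cite{hou13,bloch16}.

Channels with synchronization errors go back to \cite{gallager61,dobrushin67}. Their capacity per unit cost is studied in \cite{huang15}, and \cite{kolte14} treats a relay network. That a burst must pay for its own timing uncertainty is the theme of \cite{chandar13}. Revealing block boundaries to the receiver, as our converse does, is a standard device for deletion channels \cite{fertonani10}. Our analysis of i.i.d.\ codebooks uses the second-moment computation for directed polymers \cite{bolthausen89}.

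\subsection{Organization}

Section~\ref{sec:model} defines the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:iid} prove them.

\section{System Model}
\label{sec:model}

Information is measured in nats. We write $D$, $\chi^2$, and $\TV$ for relative entropy, chi-squared divergence, and total variation distance, so that Pinsker's inequality reads $D\geq 2\,\TV^2$.

\subsection{Insertion/Deletion Channel}

We use the timing model of \cite{huang15,kolte14}. An insertion/deletion channel (IDC) replaces its $t$th input symbol by $s[t]$ copies of that symbol. The states $s[t]\in\{0,1,2,\dots\}$ are i.i.d., independent of everything else, and unknown to all parties. We assume
\[
\mu\defeq\E\, s[1]\in(0,\infty),\qquad \sigma^2\defeq\operatorname{var} s[1]<\infty .
\]
The \emph{deletion channel} with parameter $d$ has $\Pp(s[t]=0)=d$ and $\Pp(s[t]=1)=1-d$.

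\subsection{Unsynchronized Covert Channel}

The transmitter sends $x[1],\dots,x[n]\in\mc X$, where the symbol $0$ stands for silence. The receiver observes this sequence through the IDC followed by a memoryless channel $x\mapsto P_x$. The warden observes it through a memoryless channel $x\mapsto Q_x$, without an IDC. We treat two cases.
\begin{itemize}
\item \emph{Gaussian.} Here $\mc X=\mathbb R$, $P_x=\mc N(\sqrt g\,x,1)$, and $Q_x=\mc N(\sqrt h\,x,1)$ with $g,h>0$. Set $A\defeq g/2$ and $B\defeq h^2/2$.
\item \emph{Binary.} Here $\mc X=\{0,1\}$, the output alphabets are finite, $P_1\ll P_0$, $Q_1\ll Q_0$, $P_1\neq P_0$, and $Q_1\neq Q_0$. Set $A\defeq D(P_1\|P_0)$ and $B\defeq\chi^2(Q_1\|Q_0)$.
\end{itemize}
In both cases $D(P_x\|P_0)=Ax^2$. For a string $x$, we write $P_x$ and $Q_x$ for the product distributions, and $W_x$ for the distribution of the receiver's output, whose length is random. The subscript $0$ also denotes an all-zero string of the appropriate length. Expectation under $Q_x$ is written $\E_x$.

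An $(n,M,K,\delta,\varepsilon)$ code assigns a codeword $x(w,k)\in\mc X^n$ to each message $w\in\{1,\dots,M\}$ and key $k\in\{1,\dots,K\}$. Message and key are uniform and independent. The receiver knows $k$ and recovers $w$ with average error probability at most $\varepsilon$. The warden knows the code but not the key, and we require
\[
D(\hat Q\|Q_0)\leq\delta,\qquad\text{where}\quad \hat Q\defeq\frac1{MK}\sum_{w,k}Q_{x(w,k)} .
\]

\begin{definition}
A covert rate $R$ is \emph{achievable} if, for all $\delta,\varepsilon>0$ and all large $n$, there is an $(n,M,K,\delta,\varepsilon)$ code with $\ln M\geq R\sqrt{n\delta}$. The \emph{covert capacity} $\Cu$ is the supremum of the achievable covert rates.
\end{definition}

Without the IDC, the covert capacity is \cite{bloch16,wang16}
\[
\Cs\defeq A\sqrt{2/B},
\]
which equals $g/h$ in the Gaussian case.

\begin{remark}
By data processing, a code that is covert in this sense is also covert against a warden who suffers deletions.
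\end{remark}

\section{Main Results}
\label{sec:main}

All statements cover both the Gaussian and the binary case unless noted. The positive constants $c_1,c_2,d_0$ depend only on the two memoryless channels. We begin with the upper bounds.

\begin{theorem}
\label{thm:upper}
For every IDC, $\Cu\leq\mu\Cs$. For the deletion channel with $0<d\leq d_0$,
\[
\Cu\leq\bigl(1-c_1d^{1/3}\bigr)\Cs .
\]
\end{theorem}

The proof is given in Section~\ref{sec:upper}. The next theorem is the main result of the paper.

\begin{theorem}
\label{thm:lower}
For every IDC, a positive covert rate is achievable with $\ln K=O(\sqrt n)$. In the Gaussian case with $\mu g>h$, a positive covert rate is achievable with $K=1$. For the deletion channel with $0<d\leq d_0$,
\[
\Cu\geq\bigl(1-c_2d^{1/3}\ln^{2/3}(1/d)\bigr)\Cs .
\]
\end{theorem}

The scheme and its analysis are given in Section~\ref{sec:lower}. Together, the two theorems yield the following.

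\begin{corollary}
\label{cor}
The square-root law holds for every IDC, that is, $0<\Cu<\infty$. For the deletion channel,
\[
1-\Cu/\Cs=d^{1/3+o(1)}\qquad\text{as } d\to0 .
\]
\end{corollary}

Thus timing errors, however frequent, change only the constant in the square-root law. We do not determine the exact value of this constant for a fixed IDC, and for a general IDC our lower bound is not optimized. The constant is quite sensitive to rare errors. For comparison, the Shannon capacity of the binary deletion channel falls only by order $d\ln(1/d)$ \cite{kanoria10,kalai10}.

The exponent $1/3$ has a simple explanation. Consider a block of about $1/d$ symbols with energy $E$. The receiver loses about one nat to the unknown timing, which is a fraction $1/E$ of what the block carries. This favors energetic blocks. But concentrating the energy raises the warden's divergence by a fraction of about $dE^2$. The sum of the two losses is smallest for $E\approx d^{-1/3}$.

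Our last result shows that the usual ensembles cannot be used to prove Theorem~\ref{thm:lower}.

\begin{theorem}
\label{thm:iid}
Consider the deletion channel with fixed $d\in(0,1)$, and let $\alpha=O(n^{-1/2})$. Let the input $X\in\mc X^n$ have i.i.d.\ entries. In the binary case, let them be Bernoulli$(\alpha)$. In the Gaussian case, let them be $\mc N(0,\alpha)$, or uniform on $\{\pm\sqrt\alpha\}$, or equal to each of two fixed values $\pm a$ with probability $\alpha/2$ and zero otherwise. Then the receiver's output $Y$ satisfies $I(X;Y)\leq\ln n+O(1)$.
\end{theorem}

By Fano's inequality, a random code whose codewords have one of these distributions conveys $O(\ln n)$ nats, whatever the key and the decoder. The proof is in Section~\ref{sec:iid}.

\begin{remark}
\label{rem:drift}
The square-root law also holds for clocks with no statistical description. For every $\beta\geq0$ there is a $\zeta>0$ with the following property. If the key may be arbitrary shared randomness, then one code achieves a positive covert rate uniformly over all deterministic state sequences with
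\begin{equation}
\label{eq:drift}
\Bigl|\sum_{t\in\mc I}s[t]-|\mc I|\Bigr|\leq\zeta|\mc I|+\beta\qquad\text{for every interval }\mc I .
\end{equation}
This allows an unknown and time-varying frequency offset. The proof is in Section~\ref{sec:drift}.
\end{remark}

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

For $x\in\mc X^\ell$, let $J(x)\defeq D(W_x\|W_0)$. The following lemma is a dual form of the converse in \cite{wang16}, applied to blocks.

\begin{lemma}
\label{lem:dual}
Let $f$ be a function of $\ell$ outputs of the warden. Suppose that $\E_0f=0$, that $\E_0e^{\theta|f|}<\infty$ for some $\theta>0$, and that $\E_xf\geq J(x)$ for all $x\in\mc X^\ell$. Then $\Cu\leq\sqrt{2\E_0f^2/\ell}$.
\end{lemma}

\begin{IEEEproof}
It suffices to consider $n$ divisible by $\ell$. Split the transmitted codeword into blocks $X_j$ of length $\ell$, and let $Z_j$ be the corresponding outputs of the warden. Tell the receiver where the output of each block ends. Its information about the message is then at most $\sum_j\E J(X_j)$. Fano's inequality and the variational formula for relative entropy give, for small $\theta>0$,
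\[
(1-\varepsilon)\ln M-\ln2\leq\sum_j\E J(X_j)\leq\E\sum_jf(Z_j)\leq\frac1\theta\Bigl(\delta+\frac n\ell\ln\E_0e^{\theta f}\Bigr).
\]
Take $\theta=\sqrt{2\delta\ell/(n\E_0f^2)}$. Since $\ln\E_0e^{\theta f}=(1+o(1))\theta^2\E_0f^2/2$, the right side equals $(1+o(1))\sqrt{2n\delta\E_0f^2/\ell}$. Now let $\varepsilon\to0$.
\end{IEEEproof}

Let $\xi(z)\defeq(z^2-1)/h$ in the Gaussian case and $\xi(z)\defeq(Q_1(z)/Q_0(z)-1)/B$ in the binary case. In both cases, $\E_x\xi=x^2$ and $\E_0\xi^2=1/B$. For $\ell=1$, the output length reveals the state, so $J(x)=\mu Ax^2$. Lemma~\ref{lem:dual} with $f=\mu A\xi$ gives $\Cu\leq\mu\Cs$.

We turn to the deletion channel with small $d$. Below, $c,c',c''$ are positive constants that do not depend on $d$.

\subsection{The Loss at the Receiver}

Let $b\defeq2\lceil1/(2d)\rceil$, $\ell\defeq3b$, and $\mc M\defeq\{b+1,\dots,2b\}$. Write $x^{(t)}$ for $x\in\mc X^\ell$ with its $t$th symbol removed. Reveal the state sequence to the receiver, with one exception. If the only deletion is at $t$ or at $t+2b$ for some $t\leq b$, reveal $t$ but not which of the two occurred. This side information is independent of the input, so it can only increase $J$.

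For distributions $P,P'$ with average $\bar P$, Pinsker's inequality gives
\[
\tfrac12D(P\|P_0)+\tfrac12D(P'\|P_0)-D(\bar P\|P_0)=\tfrac12D(P\|\bar P)+\tfrac12D(P'\|\bar P)\geq\tfrac12\TV(P,P')^2 .
\]
Each exceptional value of $t$ has probability $2d(1-d)^{\ell-1}$. Hence
\begin{equation}
\label{eq:genie}
J(x)\leq A\|x\|^2-d(1-d)^{\ell-1}\sum_{t=1}^b\TV\bigl(P_{x^{(t)}},P_{x^{(t+2b)}}\bigr)^2 .
\end{equation}
Here $bd(1-d)^{\ell-1}\to e^{-3}$ as $d\to0$. At each position $j\in\mc M$, the strings $x^{(t)}$ and $x^{(t+2b)}$ equal $x[j+1]$ and $x[j]$, respectively. Fix $\kappa\in[2/b,1/2]$.
\begin{itemize}
\item In the binary case, let $r\defeq b$ and $v\defeq\sum_{j\in\mc M}x[j]$. If $0<v<b$, the two strings differ, so every distance in \eqref{eq:genie} is at least $\TV(P_0,P_1)$. Moreover $\mathbf 1\{0<v<b\}\geq2\kappa v-\kappa^2v^2$, because $\kappa b\geq2$.
\item In the Gaussian case, let $r\defeq b/2$ and $v\defeq\frac12\sum_{j\in\mc M,\,j\text{ odd}}(x[j+1]-x[j])^2$. Then $v=\|\Pi x\|^2$ for an orthogonal projection $\Pi$ of rank $r$. The means of the two distributions are at least $\sqrt{2gv}$ apart, so every squared distance in \eqref{eq:genie} is at least a constant times $\min\{v,1\}$. Moreover $\min\{v,1\}\geq2\kappa v-\kappa^2v^2$.
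\end{itemize}
In both cases we obtain
\begin{equation}
\label{eq:quad}
J(x)\leq A\|x\|^2-2c\kappa v+c\kappa^2v^2 .
\end{equation}

\subsection{The Warden's Statistic}

Write $\xi_t\defeq\xi(z[t])$ and $f_0\defeq A\sum_{t=1}^\ell\xi_t$, so that $\E_xf_0=A\|x\|^2$. In the binary case, let
\[
f_1\defeq\sum_{t\in\mc M}\xi_t,\qquad f_2\defeq\sum_{t,t'\in\mc M,\ t\neq t'}\xi_t\xi_{t'} .
\]
Their means under $Q_x$ are $v$ and $v^2-v$. In the Gaussian case, $\rho\defeq\|\Pi z\|^2$ is noncentral chi-squared with mean $r+hv$ and variance $2r+4hv$. Let
\[
f_1\defeq\frac{\rho-r}h,\qquad f_2\defeq\frac{\rho^2-2(r+2)\rho+r(r+2)}{h^2} .
\]
Their means are $v$ and $v^2$. By \eqref{eq:quad} and $\kappa^2\leq\kappa$, the function
\[
f\defeq f_0-c\kappa f_1+c\kappa^2f_2
\]
satisfies $\E_0f=0$ and $\E_xf\geq J(x)$ in both cases.

Under $Q_0$, the function $f_2$ is orthogonal to $f_0$ and $f_1$, and
\[
\E_0f_0^2=\frac{A^2\ell}B,\qquad\E_0f_0f_1=\frac{Ar}B,\qquad\E_0f_1^2=\frac rB,\qquad\E_0f_2^2\leq\frac{2r(r+2)}{B^2}.
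\]
In the binary case this follows from the independence of the $\xi_t$. In the Gaussian case, $f_1$ and $f_2$ are multiples of the first two Laguerre polynomials for the law of $\rho$, and $\|z\|^2-\rho$ is independent of $\rho$. Therefore
\[
\frac{2\E_0f^2}\ell\leq\Cs^2\bigl(1-c'\kappa+c''\kappa^2+c''\kappa^4b\bigr).
\]
Choose $\kappa\defeq(c'/(2c''b))^{1/3}=\Theta(d^{1/3})$. For small $d$, this lies in $[2/b,1/2]$ and the last factor is at most $1-c'\kappa/4$. Lemma~\ref{lem:dual} completes the binary case.

In the Gaussian case, $f$ has no exponential moment, so we truncate it. The polynomial $p(\rho)\defeq f-f_0$ is bounded below by $-H$ for some $H>0$. For $\eta,\tau>0$, let
\[
\tilde f\defeq f_0+\min\{p,\tau\}-\E_0\min\{p,\tau\}+\eta f_1 .
\]
This function is centered under $Q_0$ and grows at most quadratically, so it has an exponential moment. We check that $\E_x\tilde f\geq J(x)$ for all $x$ once $\tau$ is large. Put $v_0\defeq H/\eta$. If $v\geq v_0$, then $\E_x\tilde f\geq A\|x\|^2-H+\eta v\geq J(x)$.

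If $v<v_0$, let $m_\tau(v)\defeq\E_x(p-\tau)^+$. The law of $\rho$ is a Poisson$(hv/2)$ mixture of central chi-squared laws. Hence $m_\tau(v)=e^{-hv/2}\sum_{j\geq0}a_jv^j$ with $a_j\geq0$, and
\[
m_\tau(v)-m_\tau(0)\leq\sum_{j\geq1}a_jv^j\leq\frac v{v_0}e^{hv_0/2}m_\tau(v_0)\leq\eta v
\]
for large $\tau$, because $m_\tau(v_0)\to0$. Thus $\E_x\tilde f=\E_xf-m_\tau(v)+m_\tau(0)+\eta v\geq J(x)$.

Apply Lemma~\ref{lem:dual} to $\tilde f$, and let $\tau\to\infty$ and then $\eta\to0$. Since $\E_0\tilde f^2\to\E_0f^2$, Theorem~\ref{thm:upper} follows.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

The scheme is built from blocks of a fixed length $T$, drawn from a finitely supported distribution $\pi$ on $\mc X^T$. Let $I_\pi$ be the mutual information between such a block and the receiver's output when the block is sent on its own. Define
\[
Q_\pi\defeq\sum_x\pi(x)Q_x,\qquad\Delta_\pi\defeq\sum_x\pi(x)D(Q_x\|Q_0),\qquad\Gamma\defeq4\ln\bigl(8(\mu+2)T\bigr).
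\]
The quantity $\Gamma$ is the price of locating a block. It does not grow with $n$.

\begin{lemma}
\label{lem:boot}
Suppose that $I_\pi>\Gamma$ and that $\chi^2(Q_\pi\|Q_0)\leq\chi$ for some $\chi\in(0,1]$. Then every covert rate below
\begin{equation}
\label{eq:rate}
(I_\pi-\Gamma)\sqrt{\frac{2(1-\chi/4)}{T\chi}}
\end{equation}
is achievable with $\ln K=O(\sqrt n)$. If $I_\pi-\Gamma>\Delta_\pi$, it is achievable with $K=1$.
\end{lemma}

We prove the lemma in Sections~\ref{sec:construction} and~\ref{sec:analysis}. Suitable blocks are constructed in Sections~\ref{sec:rep} and~\ref{sec:rare}.

\subsection{Construction}
\label{sec:construction}

Fix a small $\eta>0$ and set $\bar\chi\defeq\chi/(1-\chi/4)$. Define
\[
\nu\defeq\Bigl\lfloor\frac{\log_2n}8\Bigr\rfloor,\qquad
F\defeq\Bigl\lfloor(1-\eta)\sqrt{\frac{2n\delta}{4^\nu T\bar\chi}}\Bigr\rfloor,\qquad
q\defeq\Bigl\lfloor\frac n{8^\nu TF}\Bigr\rfloor .
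\]
Then $F=\Theta(n^{3/8})$ and $q=\Theta(n^{1/4})$.

\subsubsection*{Encoding at the Transmitter}

A \emph{cluster} of level $0$ is a block drawn from $\pi$. A cluster of level $j+1$ consists of eight slots of length $8^jT$. One of the first four slots and one of the last four are chosen uniformly at random. Each of the two is filled with a cluster of level $j$, and the other six are silent. A cluster of level $j$ thus has length $8^jT$ and contains $2^j$ blocks.

A \emph{frame} consists of $q$ slots of length $8^\nu T$. One of them, chosen uniformly, holds a cluster of level $\nu$, and the others are silent. A codeword consists of $F$ frames, padded with zeros to length $n$. All random choices are independent. A codeword therefore contains
\begin{equation}
\label{eq:m}
m\defeq2^\nu F=(1-\eta+o(1))\sqrt{\frac{2n\delta}{T\bar\chi}}
\end{equation}
blocks $X_1,\dots,X_m$. They are i.i.d.\ with law $\pi$ and independent of their positions. We draw $MK$ such codewords independently, where
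\begin{equation}
\label{eq:MK}
M\defeq\bigl\lceil e^{m(I_\pi-\Gamma-\eta)}\bigr\rceil,\qquad K\defeq\bigl\lceil e^{m(\Delta_\pi+\eta)}/M\bigr\rceil .
\end{equation}

\subsubsection*{Decoding at the Receiver}

Let $W_\pi\defeq\sum_x\pi(x)W_x$ and $\imath(x;v)\defeq\ln\frac{dW_x}{dW_\pi}(v)$. We use a version with $\sum_x\pi(x)e^{\imath(x;v)}\leq1$ for every output string $v$.

A \emph{parsing} of the received string is a tuple $(r_1,\dots,r_{2m})$ of nonnegative integers whose sum is at most the length of the string. It means: skip $r_1$ symbols, call the next $r_2$ symbols $v_1$, skip $r_3$ symbols, call the next $r_4$ symbols $v_2$, and so on. Its weight is
\[
\omega\defeq\prod_{i=1}^{2m}\frac1{(r_i+1)(r_i+2)} .
\]
The weights of all parsings sum to at most one. The score of a codeword with blocks $X_1,\dots,X_m$ is
\begin{equation}
\label{eq:score}
\sum_{\text{parsings}}\omega\exp\Bigl(\sum_{i=1}^m\imath(X_i;v_i)\Bigr).
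\end{equation}
Among the $M$ codewords belonging to the key, the receiver looks for a unique one with score at least $nM$.

\subsection{Analysis}
\label{sec:analysis}

The analysis has three steps.
\begin{itemize}
\item Most gaps between blocks are short, so the true parsing has a large weight and decoding succeeds.
\item The warden's divergence nearly halves at each level of a cluster, so the ensemble is covert.
\item A sample of $MK$ codewords is nearly as covert as the ensemble.
\end{itemize}

\subsubsection*{Probability of Error}

The blocks of a codeword that was not sent are independent of the received string, so its expected score is at most one. By Markov's inequality and the union bound, some wrong codeword reaches the threshold with probability at most $1/n$.

For the transmitted codeword, condition on the block positions. Let $G_{2i-1}$ be the length of the gap before block $i$, and let $G_{2i}\defeq T$. In the true parsing, $r_i$ is a sum of $G_i$ states, and these sums are independent. By concavity,
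\[
\ln(r_i+2)\leq\ln(\mu G_i+2)+\frac{r_i-\mu G_i}{\mu G_i+2}.
\]
The last term has mean zero and variance $\sigma^2G_i/(\mu G_i+2)^2\leq\sigma^2/(8\mu)$. By Chebyshev's inequality, the sum of these terms is $o(m)$ in probability, uniformly in the positions.

We next count the gaps. The $F$ gaps that precede the first block of a frame have length at most $n$, and $F\ln n=o(m)$. Every other gap separates the two subclusters of a cluster of some level $j\in\{1,\dots,\nu\}$. There are $m2^{-j}$ such gaps at level $j$, each of length at most $8^jT$. Since $\sum_{j\geq1}j2^{-j}=2$,
\begin{align}
\sum_{i=1}^{2m}\ln(\mu G_i+2)
&\leq m\ln\bigl((\mu+2)T\bigr)+\sum_{j\geq1}m2^{-j}\ln\bigl((\mu+2)8^jT\bigr)+o(m)\notag\\
&=m\Gamma/2+o(m).\label{eq:gaps}
\end{align}
The true parsing therefore has $\ln\omega\geq-2\sum_i\ln(r_i+2)\geq-m(\Gamma+\eta/3)$ with probability tending to one.

Under the true parsing, the pairs $(X_i,v_i)$ are i.i.d., and $\imath(X_i;v_i)$ has the finite mean $I_\pi$. By the law of large numbers, $\sum_i\imath(X_i;v_i)\geq m(I_\pi-\eta/3)$ with probability tending to one. The score is then at least $e^{m(I_\pi-\Gamma-2\eta/3)}$, which exceeds $nM$ for large $n$. Hence the error probability, averaged over codebooks, tends to zero.

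\subsubsection*{Covertness of the Ensemble}

We use two properties of $\chi^2(\,\cdot\,\|Q_0)$. First, $1+\chi^2$ is multiplicative over independent segments. Second, placing a random signal in one of $j$ equally likely slots divides $\chi^2$ by $j$. Indeed, the new likelihood ratio is an average of $j$ copies of the old one, and these are independent under $Q_0$.

Define $\chi_0\defeq\chi$ and $1+\chi_{j+1}\defeq(1+\chi_j/4)^2$. Then $\chi_j$ bounds the warden's chi-squared divergence for a cluster of level $j$. From $\chi_{j+1}=\frac12\chi_j(1+\chi_j/8)$ we get $\chi_j\leq1$ and
\[
\frac1{\chi_{j+1}}-\frac14\geq2\Bigl(\frac1{\chi_j}-\frac14\Bigr).
\]
Consequently $\chi_\nu\leq2^{-\nu}\bar\chi$.

Write the likelihood ratio of a frame as $1+U=q^{-1}\sum_{i=1}^q\Lambda_i$. Under $Q_0$, the $\Lambda_i$ are i.i.d.\ and nonnegative, with mean one and variance at most $\chi_\nu\leq1$. The inequality $e^{-y}\leq1-y+y^2/2$ for $y\geq0$ gives $\E_0e^{-\theta\Lambda_i}\leq e^{-\theta+\theta^2}$. Taking $\theta=\eta/2$ yields $Q_0(U<-\eta)\leq e^{-q\eta^2/4}$.

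For $u\geq-1$ we have $(1+u)\ln(1+u)\leq u+\frac12u^2+\frac12\max\{-u,0\}^3$. The relative entropy of a frame is therefore at most
\[
\frac{1+\eta}2\,\E_0U^2+Q_0(U<-\eta)\leq\frac{(1+\eta)2^{-\nu}\bar\chi}{2q}+e^{-q\eta^2/4}.
\]
Let $\bar Q$ be the warden's output distribution for a random codeword. Summing over the $F$ independent frames,
\begin{equation}
\label{eq:ens}
D(\bar Q\|Q_0)\leq(1+\eta)\frac{F^24^\nu T\bar\chi}{2n}+o(1)\leq(1-\eta)\delta+o(1).
\end{equation}

\subsubsection*{Selecting a Code}

Let $Z$ be the warden's output. Let $\Lambda$ be the likelihood ratio of the transmitted codeword with respect to $Q_0$, and let $\bar\Lambda\defeq d\bar Q/dQ_0$, both evaluated at $Z$. Averaging over the other codewords with Jensen's inequality gives
\[
\E D(\hat Q\|Q_0)\leq\E\ln\Bigl(\bar\Lambda+\frac\Lambda{MK}\Bigr)=D(\bar Q\|Q_0)+\E\ln\Bigl(1+\frac\Lambda{MK\bar\Lambda}\Bigr).
\]
For $\theta\in(0,1/2)$ we have $\ln(1+y)\leq y^\theta/\theta$ and $\E\bar\Lambda^{-2\theta}=\E_0\bar\Lambda^{1-2\theta}\leq1$. By the Cauchy--Schwarz inequality, the last term above is at most
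\[
\theta^{-1}(MK)^{-\theta}\bigl(\E\Lambda^{2\theta}\bigr)^{1/2}.
\]
Now $\ln\Lambda$ is a sum of $m$ i.i.d.\ terms with mean $\Delta_\pi$ and a finite moment generating function. Hence $\E\Lambda^{2\theta}\leq e^{2\theta m(\Delta_\pi+\eta/2)}$ for a small fixed $\theta$, and the bound tends to zero by \eqref{eq:MK}.

By \eqref{eq:ens} and Markov's inequality, the codebook satisfies $D(\hat Q\|Q_0)\leq\delta$ with probability at least $\eta-o(1)$. Its error probability is at most $\varepsilon$ with probability $1-o(1)$. For large $n$, some codebook has both properties. By \eqref{eq:m} and \eqref{eq:MK}, the rate approaches \eqref{eq:rate} as $\eta\to0$, and $\ln K=O(\sqrt n)$. Finally, $K=1$ whenever $I_\pi-\Gamma\geq\Delta_\pi+2\eta$. This proves Lemma~\ref{lem:boot}.

\subsection{Blocks from an Attenuated Repetition Code}
\label{sec:rep}

We now find, for an arbitrary IDC, a block to which the lemma applies. Following \cite{kolte14}, we draw i.i.d.\ outer symbols $u[1],\dots,u[N]$ and spread each over a \emph{piece} of $L$ channel inputs, attenuated by $1/\sqrt L$. Set
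\[
L\defeq N^2,\qquad T\defeq NL=N^3,\qquad\alpha\defeq N^{-2/3}.
\]
In this subsection, $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$. In particular, $\Gamma=O(\ln N)$.

Call the output positions in $((i-1)\mu L,\,i\mu L]$ the $i$th \emph{window}. It contains at most $\mu L+1$ positions. Let $S_i$ be the number of them that stem from the $i$th piece. At the IDC output, each endpoint of that piece deviates from its mean by at most $\sigma\sqrt T$ in expectation. Hence, uniformly in $i$,
\begin{equation}
\label{eq:overlap}
\E S_i\geq\mu L-2\sigma\sqrt T-1=(1-o(1))\mu L .
\end{equation}
For a function $\psi$ specified below, let
\[
\hat u[i]\defeq\frac1{\sqrt{\mu L}}\sum_{j\text{ in window }i}\psi(y[j]),
\]
where positions beyond the end of the output contribute zero. Since the outer symbols are independent, $I_\pi\geq\sum_iI(u[i];\hat u[i])$.

\subsubsection*{Gaussian Case}

Let $u[i]$ be uniform on $\{\pm1\}$, let every input in piece $i$ equal $u[i]\sqrt{\alpha/L}$, and let $\psi(y)\defeq y$. By \eqref{eq:overlap}, $\E(u[i]\hat u[i])\geq(1-o(1))\sqrt{\mu g\alpha}$. The signal part of $\hat u[i]$ is bounded by $O(\sqrt\alpha)$, so $\E\hat u[i]^2\leq1+o(1)$. The Pinsker and Cauchy--Schwarz inequalities give
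\[
I(u[i];\hat u[i])\geq\frac12\E\Bigl(\E(u[i]\mid\hat u[i])^2\Bigr)\geq\frac{\bigl(\E(u[i]\hat u[i])\bigr)^2}{2\,\E\hat u[i]^2}\geq(1-o(1))\frac{\mu g\alpha}2 .
\]
Each piece has energy $\alpha$. Thus
\[
I_\pi\geq(1-o(1))\frac{\mu g}2N^{1/3},\qquad\Delta_\pi=\frac h2N^{1/3},\qquad\chi^2(Q_\pi\|Q_0)=\cosh^N(h\alpha)-1=o(1).
\]
Lemma~\ref{lem:boot} applies for a large fixed $N$. If $\mu g>h$, then also $I_\pi-\Gamma>\Delta_\pi$ for large $N$, so no key is needed.

\subsubsection*{Binary Case}

A binary symbol cannot be attenuated, so we attenuate its probability. Let $u[i]$ be Bernoulli$(\alpha)$, and let the inputs in piece $i$ be conditionally i.i.d.\ Bernoulli$(u[i]\,a/\sqrt L)$, for a constant $a$ chosen below. A piece with $u[i]=1$ has chi-squared divergence $(1+a^2B/L)^L-1\leq e^{a^2B}$ at the warden. Hence
\begin{equation}
\label{eq:binchi}
\chi^2(Q_\pi\|Q_0)\leq\bigl(1+\alpha^2e^{a^2B}\bigr)^N-1=o(1).
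\end{equation}

Choose an output set $\mc E$ with $\gamma\defeq P_1(\mc E)-P_0(\mc E)>0$, and let $\psi(y)\defeq\mathbf 1\{y\in\mc E\}-P_0(\mc E)$. Condition on the states and on all outer symbols. By \eqref{eq:overlap}, the conditional mean of $\hat u[i]$ differs from $\gamma a\sqrt\mu\,u[i]$ by an amount that tends to zero in probability, uniformly in $i$ and in the outer symbols. The conditional variance is at most
\begin{equation}
\label{eq:var}
1+\frac a{\mu L^{3/2}}\sum_{t=1}^Ts[t]^2 ,
\end{equation}
where the first term accounts for the channel noise and the second for the random inputs. Since $T=L^{3/2}$, this has mean $1+a(\mu^2+\sigma^2)/\mu$.

Let $\tilde u[i]\defeq\mathbf 1\{\hat u[i]>\gamma a\sqrt\mu/2\}$. By Chebyshev's inequality, for either value of $u[i]$,
\begin{equation}
\label{eq:test}
\Pp\bigl(\tilde u[i]\neq u[i]\bigm|u[i]\bigr)\leq\frac{16\bigl(1+a(\mu^2+\sigma^2)/\mu\bigr)}{\gamma^2a^2\mu}+o(1)\leq0.01
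\end{equation}
if first $a$ and then $N$ is large. Keep only the term $u[i]=1$ in the mutual information and apply Pinsker's inequality. This gives $I(u[i];\tilde u[i])\geq2\alpha(0.98(1-\alpha))^2\geq\alpha$. Thus $I_\pi\geq N^{1/3}>\Gamma$ for a large fixed $N$, and Lemma~\ref{lem:boot} applies. The first two claims of Theorem~\ref{thm:lower} are proved.

\subsection{Blocks for Rare Deletions}
\label{sec:rare}

For the deletion channel with $d\to0$, set
\[
T\defeq\lceil1/d\rceil,\qquad\lambda\defeq\ln(1/d),\qquad\alpha\defeq\lambda^{1/3}T^{-2/3}.
\]
Let the block have i.i.d.\ entries, Bernoulli$(\alpha)$ in the binary case and uniform on $\{\pm\sqrt\alpha\}$ in the Gaussian case. Let $\bar P$ be the receiver's output distribution for one entry. An entry that is not deleted conveys $\alpha A-D(\bar P\|P_0)$ nats, and $D(\bar P\|P_0)\leq\chi^2(\bar P\|P_0)=O(\alpha^2)$. As in \cite{gallager61}, not knowing the states costs at most their entropy, which is $O(\lambda)$. Since $\Gamma=O(\lambda)$ as well,
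\[
I_\pi-\Gamma\geq(1-d)T\bigl(\alpha A-O(\alpha^2)\bigr)-O(\lambda).
\]
At the warden, one entry has chi-squared divergence $B\alpha^2(1+O(\alpha^2))$. Since $T\alpha^2\to0$, we may take $\chi=TB\alpha^2(1+O(T\alpha^2))$. Substituting into \eqref{eq:rate},
\[
\Cu\geq\Cs\Bigl(1-O\Bigl(d+\alpha+\frac\lambda{T\alpha}+T\alpha^2\Bigr)\Bigr)=\Cs\bigl(1-O(d^{1/3}\lambda^{2/3})\bigr).
\]
This is the last claim of Theorem~\ref{thm:lower}.\hfill\IEEEQED

\subsection{Generalization to Unknown Drifts}
\label{sec:drift}

We prove Remark~\ref{rem:drift}. Use the binary block of Section~\ref{sec:rep} with $\mu=1$, and put $\zeta\defeq N^{-2}$. The same block serves in the Gaussian case, with inputs $0$ and $1$ and with $e^h-1$ in place of $B$ in \eqref{eq:binchi}.

Under \eqref{eq:drift}, wherever the block is placed, $S_i\geq L-2(N+\beta)$ and $s[t]\leq2+\beta$. The bound \eqref{eq:var} is then at most $1+a(2+\beta)^2$. Hence the error probability in \eqref{eq:test} is again at most $0.01$ if first $a$ and then $N$ is large. In the score \eqref{eq:score}, replace $\imath$ by
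\[
\phi\defeq\sum_{i=1}^N\Bigl(u[i]\tilde u[i]\ln2-\ln\bigl(1+\alpha\tilde u[i]\bigr)\Bigr),
\]
where the $u[i]$ belong to the candidate block and the $\tilde u[i]$ are computed from the parsed string. For any fixed string, $e^\phi$ has mean one over the outer symbols. The bound for wrong codewords is therefore unchanged.

For the transmitted codeword and the true parsing, condition on the block positions. The $m$ values of $\phi$ are independent and bounded by $N$ in magnitude. Each has mean at least $N\alpha(0.99\ln2-0.01-\alpha)\geq N^{1/3}/2$. If $T\geq\beta$, any stretch of at most $G$ inputs, where $G\geq T$, produces at most $3G$ outputs. Thus the count \eqref{eq:gaps}, with $3$ in place of $\mu$, gives $\ln\omega\geq-4m\ln(40T)-o(m)$.

Fix $N$ so large that $4\ln(40T)<N^{1/3}/8$. By Chebyshev's inequality, decoding succeeds for $M=\lceil e^{mN^{1/3}/4}\rceil$ with probability tending to one, uniformly over the state sequences. Let the key be the random codebook itself, including the outer symbols. Then the warden sees $\bar Q$, and \eqref{eq:ens} gives covertness.

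\section{Proof of Theorem~\ref{thm:iid}}
\label{sec:iid}

For symbols $x,x'$, let $\Phi(x,x')\defeq\int\frac{dP_x}{dP_0}\frac{dP_{x'}}{dP_0}\,dP_0$. This equals $e^{gxx'}$ in the Gaussian case and $1+xx'\chi^2(P_1\|P_0)$ in the binary case. For each input distribution in the theorem, direct computation gives a constant $c$ such that, for large $n$,
\begin{equation}
\label{eq:kernel}
\E\,\Phi(X[1],X[1])\leq1+c/\sqrt n,\qquad\E\,\Phi(X[1],X[2])^2\leq1+c/n .
\end{equation}

Pad $Y$ to length $n$ with independent samples from $P_0$, and call the result $Y'$. The length of $Y$ takes at most $n+1$ values, so $I(X;Y)\leq I(X;Y')+\ln(n+1)$. Let $\tau_j$ be the position of the $j$th surviving symbol in an infinite deletion pattern, and let $(\tau'_j)$ be an independent copy. By $D\leq\ln(1+\chi^2)$ and Jensen's inequality,
\begin{equation}
\label{eq:replica}
I(X;Y')\leq\E D(P_{Y'|X}\|P_0)\leq\ln\E\prod_{j:\ \tau_j,\tau'_j\leq n}\Phi\bigl(X[\tau_j],X[\tau'_j]\bigr).
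\end{equation}

Fix both patterns and draw an edge from $\tau_j$ to $\tau'_j$ for each factor. The map $\tau_j\mapsto\tau'_j$ is strictly increasing, so the graph consists of isolated loops and disjoint paths. Split the edges of the paths into two matchings. Within a matching, the factors are independent. By the Cauchy--Schwarz inequality and \eqref{eq:kernel}, the paths contribute at most $(1+c/n)^{n/2}\leq e^c$ to the expectation over $X$. The loops contribute at most $(1+c/\sqrt n)^V$, where $V$ is the number of $j\leq n$ with $\tau_j=\tau'_j$.

The difference $\tau_j-\tau'_j$ is a random walk whose steps have positive finite variance. By the local limit theorem, $p_j\defeq\Pp(\tau_j=\tau'_j)\leq c'/\sqrt j$ for a constant $c'$. Expand $(1+c/\sqrt n)^V$ over sets of return times and use the Markov property. The gaps between the return times sum to at most $n$, so for every $\theta>0$,
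\[
\E\Bigl(1+\frac c{\sqrt n}\Bigr)^V\leq e^\theta\sum_{i\geq0}\Bigl(\frac c{\sqrt n}\sum_{j\geq1}p_je^{-\theta j/n}\Bigr)^i\leq e^\theta\sum_{i\geq0}\Bigl(\frac{2cc'}{\sqrt\theta}\Bigr)^i .
\]
For $\theta=(4cc')^2$, this is at most $2e^\theta$. The right side of \eqref{eq:replica} is therefore bounded in $n$, which proves Theorem~\ref{thm:iid}.\hfill\IEEEQED

\end{document}
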